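\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Int}{\mathbf{Int}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Halt}{\mathcal{H}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rf}[1]{\|#1\|}

\begin{document}

\title{Two variables suffice for an undecidable superintuitionistic propositional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a formula $A$ in two variables, built from implication and disjunction alone, such that the calculus $\Int + A$ is undecidable. One-variable axioms always give decidable calculi, so two is the least possible number. This answers a question of Chagrov and Zakharyaschev and of Bokov. The undecidability occurs already in the two-variable fragment, and it persists when the weak law of excluded middle is added. We also prove that no algorithm can tell from a two-variable axiom whether the resulting calculus is decidable, or whether it has the finite model property.
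\end{abstract}

\section{Introduction}

A single axiom added to the intuitionistic propositional calculus $\Int$ can destroy its decidability, and one would like to know how simple such an axiom can be. A classical measure of simplicity is the number of variables. In this paper we find the exact threshold for this measure.

For arbitrary calculi with modus ponens and substitution the threshold has long been known. Undecidable calculi go back to Linial and Post~\cite{LP} in 1949. Hughes~\cite{Hughes} obtained them with two-variable axioms in 1976, and Gladstone~\cite{Gl79} showed in 1979 that one variable is not enough.

For extensions of $\Int$ progress has been slower. Shehtman's example~\cite{Sh78} of 1978 uses seven variables. Chagrov~\cite{Ch94} lowered the number to four in 1994, and Bokov~\cite{Bokov} to three in 2015. To our knowledge, three has remained the best bound. In the other direction, Sobolev~\cite{Sob} proved in 1977 that one-variable axioms always give the finite model property, and hence decidability. The case of two variables is left open in~\cite[Section 16.9]{CZ} and again in the last section of~\cite{Bokov}. Here variables are counted in the \emph{additional} axiom. If the axioms of $\Int$ are counted as well, then three variables are needed merely to obtain $\Int$~\cite{Gl70}, and it is in this sense that the calculus of~\cite{Bokov} is minimal.

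More recent work does not settle this case. Kolpaschikov~\cite{Kol} constructed an undecidable calculus containing the weak law of excluded middle. Rybakov and Shkatov~\cite{RS} realized all degrees of unsolvability by two-variable fragments of superintuitionistic logics, and Medvedev's logic was shown to be undecidable in~\cite{AK,Paw}. The undecidable logics in~\cite{RS} and Medvedev's logic have the finite model property, so they are not finitely axiomatizable.

We show that two variables suffice, even with $\to$ and $\vee$ as the only connectives (Theorem~\ref{T:main}). We then show that decidability and the finite model property are undecidable properties of calculi with a two-variable axiom (Theorem~\ref{T:properties}). Without the bound on variables, the latter result is due to Chagrov; see~\cite{Ch94,CZ93}.

Several ingredients come from earlier work. Ladder-shaped frames, formulas describing their points, and substitutions that move these formulas along a ladder are the tools of~\cite{Sh78,Ch94,CZ,Bokov}. Positive two-variable formulas were used to describe large frames by Mardaev~\cite{Mar} and Rybakov~\cite{Ryb}. The new difficulty is that no variable can be kept fixed, as the third variable is in~\cite{Bokov}, to name the machine state and to tell two counters apart. We therefore move along two ladders at once and distinguish them by their widths. This leaves us without a test for zero, so we encode the space-time diagram of a Turing machine in place of a counter machine.

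Section~2 fixes the notation. Section~3 contains the main theorem and its proof, and Section~4 deals with undecidable properties. Section~5 lists some consequences and open questions.

\section{Definitions}

We follow~\cite{CZ} for standard notions. Formulas are built from variables by means of $\bot$, $\wedge$, $\vee$, $\to$, with $\neg$ and $\leftrightarrow$ as abbreviations. The connectives $\wedge$ and $\vee$ bind more strongly than $\to$. A formula is \emph{positive} if it does not contain $\bot$. A \emph{logic} is a set of formulas that contains $\Int$ and is closed under modus ponens and substitution. The least logic containing a logic $L$ and a formula $\varphi$ is denoted by $L+\varphi$. A \emph{superintuitionistic calculus} is a logic of the form $\Int+\varphi$. We put $\KC=\Int+(\neg p\vee\neg\neg p)$.

We shall use three known results.

\begin{theorem}\label{T:known}
\begin{enumerate}
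\item[(a)] \textup{(Harrop~\cite{Harrop})} A superintuitionistic calculus with the finite model property is decidable.
\item[(b)] \textup{(Sobolev~\cite{Sob})} If $\varphi$ has one variable, then $\Int+\varphi$ has the finite model property.
\item[(c)] \textup{(McKay~\cite{McKay})} If $\varphi$ does not contain $\vee$, then $\Int+\varphi$ has the finite model property.
\end{enumerate}
\end{theorem}

Unless we say otherwise, all formulas below contain only the variables $p$ and $q$. A substitution $\xi$ is given by the two formulas $\xi p$ and $\xi q$, and it is \emph{positive} if they are. Substitutions are composed by the rule $(\xi\eta)\varphi=\xi(\eta\varphi)$.

A \emph{frame} is a partially ordered set. A point $w$ \emph{sees} $w'$ if $w\le w'$, and $w'$ is a \emph{proper successor} of $w$ if $w<w'$. We write $\down P$ for the set of points that see some point of $P$. A \emph{valuation} $V$ assigns to each variable an upward closed set, or \emph{upset}, and truth at a point is defined as usual. A formula that is not true at a point is \emph{refuted} there. It is \emph{valid} in a frame if it is true at all points under all valuations. The formulas valid in a frame form a logic.

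When the valuation is fixed, $\rf{\varphi}$ denotes the set of points that \emph{refute} $\varphi$. A \emph{witness} for an implication $\varphi\to\psi$ is a point where $\varphi$ is true and $\psi$ is refuted. Thus
\begin{gather*}
\rf{\varphi\wedge\psi}=\rf{\varphi}\cup\rf{\psi},\qquad
\rf{\varphi\vee\psi}=\rf{\varphi}\cap\rf{\psi},\\
\rf{\varphi\to\psi}=\down\{\text{witnesses for }\varphi\to\psi\}.
\end{gather*}
For a substitution $\xi$, let $V^\xi$ be the valuation under which $p$ and $q$ take the values that $\xi p$ and $\xi q$ take under $V$. Then $\varphi$ has the same value under $V^\xi$ as $\xi\varphi$ has under $V$, and $V^{\xi\eta}=(V^\xi)^\eta$.

\begin{lemma}\label{L:delete}
Let $p\wedge q$ be true on an upset $K$ of a model. Then every positive formula is true on $K$, and deleting $K$ does not change its truth value at any remaining point.
\end{lemma}
\begin{proof}
Use induction on the formula. No point of $K$ is a witness for a positive implication.
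\end{proof}

\section{Main result}

\begin{theorem}\label{T:main}
There is a formula $A$ in the variables $p,q$ and the connectives $\to,\vee$ such that $\Int+A$ is undecidable. Moreover, for every logic $L$ with
\[
\Int+A\ \subseteq\ L\ \subseteq\ \KC+A,
\]
the set of formulas of $L$ built from $p,q,\to,\vee$ is $\Sigma^0_1$-hard.
\end{theorem}

By Theorem~\ref{T:known}, one can neither reduce the number of variables in $A$ nor drop disjunction.

The proof is arranged as follows. We describe computations by two-dimensional arrays and introduce formulas that stand for the symbols of an array. Then we define a family of frames and determine all valuations under which these formulas can be refuted. Such a valuation selects a cell of the array, and two fixed substitutions move it to the neighbouring cells. Finally, we write the local rules of the array as an axiom and reduce the halting problem to derivability.

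\subsection{Turing machine}

Let $S=\{1,\dots,\kappa\}$ be an alphabet with three distinct symbols $\#$, $\square$, $\ast$. Put $S_0=S\setminus\{\#,\square\}$, and let $f\colon S^3\to S_0$. Each word $v$ over $S_0$ determines an array $c_v\colon\N^2\to S$, where $\N=\{0,1,\dots\}$. Its initial row $c_v(0,0),c_v(1,0),\dots$ is $\#v\square\square\square\cdots$, and
\begin{equation}\label{E:array}
\begin{aligned}
c_v(0,j+1)&=\#,\\
c_v(i+1,j+1)&=f\bigl(c_v(i,j),\,c_v(i+1,j),\,c_v(i+2,j)\bigr).
\end{aligned}
\end{equation}
Note that $\#$ occurs only in column $0$, and $\square$ only in row $0$ after $v$. Put
\[
\Halt=\{v : \ast\text{ occurs in }c_v\}.
\]

We fix $S$ and $f$ so that $\Halt$ is $\Sigma^0_1$-complete. This is done in the standard way. Take a Turing machine with a $\Sigma^0_1$-complete halting problem and a one-way infinite tape whose left end the head never crosses. Let $S_0$ consist of the tape letters, the pairs of a non-halting state and a letter, and the symbol $\ast$, which stands for every pair with the halting state. Let $f$ compute the next content of a cell from that cell and its two neighbours, reading $\#$ and $\square$ as blanks. If $v$ is an initial configuration, then $v\in\Halt$ exactly when the machine halts on it.

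\subsection{Encoding of symbols}

For a tuple of formulas $\Phi=(\varphi_1,\dots,\varphi_k)$ with $k\ge3$, let $\partial\Phi$ be the $k$-tuple with components
\[
(\partial\Phi)_i\;=\;\varphi_i\to\bigvee_{j\ne i}\varphi_j .
\]
Define the following formulas, where $\{i,j,k\}=\{1,2,3\}$:
\begin{gather*}
R_1=q\to p,\qquad R_2=p\to q,\qquad R_3=R_1\wedge R_2\to p,\\
U_i=R_i\to R_j\vee R_k,\qquad U_4=U_1\wedge U_2\wedge U_3\to R_1\vee R_2\vee R_3,\\
\hat X_i=U_4\wedge U_i\to U_j\vee U_k .
\end{gather*}
Put $\hat X=(\hat X_1,\hat X_2,\hat X_3)$ and $\hat Y=\partial(U_1,U_2,U_3,U_4)$. For $m\ge0$ let
\[
X^m=\partial^{m+6}\hat X,\qquad Y^m=\partial^{m+6}\hat Y .
\]
So $X^m$ is a triple and $Y^m$ is a quadruple. Finally, for $k\ge0$ and $s\in S$, put
\[
E_k=X^{k+1}_1\wedge Y^1_1\to X^k_1\vee Y^0_1,\qquad
G=E_0\vee E_1,\qquad T_s=G\vee E_{s+2}.
\]
All these formulas are positive. A refutation of $G$ will mean that a cell of the array has been selected, and a refutation of $T_s$ will mean that this cell contains~$s$.

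A tuple is \emph{true} at a point if all its components are. It is \emph{full} on an upset $K$ if each component is refuted at some point of $K$. A $k$-tuple is \emph{separated} if its components have the form
\[
\chi\wedge\varphi_i\to\bigvee_{j\ne i}\varphi_j\qquad(1\le i\le k),
\]
where $\chi$ may be absent. Thus $\hat X$, $\hat Y$ and every $\partial\Phi$ are separated. Witnesses for different components of a separated tuple are distinct and incomparable, since each of them makes true a formula that the other refutes.

\begin{lemma}\label{L:partial}
Let $\Phi$ be a $k$-tuple with $k\ge3$. The following hold in every model.
\begin{enumerate}
\item[(a)] If two components of $\Phi$ are true at $w$, then $\partial\Phi$ is true at $w$.
\item[(b)] If $\Phi$ is not full on an upset $K$, then $\partial^2\Phi$ is true on $K$.
\item[(c)] If $\Phi$ is true at all proper successors of $w$, then $\partial^2\Phi$ is true at $w$.
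\end{enumerate}
\end{lemma}
\begin{proof}
If $\varphi_i$ is true at a point, then so is $(\partial\Phi)_j$ for every $j\ne i$. This gives~(a), and (b) follows because $k-1\ge2$. In (c), the tuple $\partial\Phi$ is true at all proper successors of $w$. So $w$ refutes a component of $\partial\Phi$ only if it is a witness for that component. This happens for at most one component, and (a) applies.
\end{proof}

\begin{lemma}\label{L:RG}
$\Int\vdash R_i\to G$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
Where $R_i$ is true, so are three of $U_1,\dots,U_4$. By Lemma~\ref{L:partial}(a), so is $Y^0$, and hence so are $E_0$ and $G$.
\end{proof}

\subsection{Kripke frames and their valuations}

For $k\ge3$, the \emph{ladder} $\Lambda_k$ consists of the points $(n,i)$ with $n\in\N$ and $1\le i\le k$, ordered by
\[
(n,i)<(n',i')\quad\Longleftrightarrow\quad n\ge n'+2\ \text{ or }\ (n=n'+1\text{ and }i\ne i').
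\]
The number $n$ is the \emph{level} of $(n,i)$. Ladders have two properties.
\begin{enumerate}
\item[(L1)] A point of level $n$ sees all points of levels less than $n$, with at most one exception.
\item[(L2)] An antichain with at least three points lies within one level.
\end{enumerate}
For (L2), note that incomparable points of different levels have the form $(n,i)$ and $(n+1,i)$, and no third point is incomparable with both.

Suppose that $\Lambda_k$ is an upset of a model. A $k$-tuple $\Phi$ \emph{sits at level $n$} of $\Lambda_k$ \emph{via} a permutation $\pi$ if, for each $i$, the points of $\Lambda_k$ that refute $\varphi_i$ are exactly those that see $(n,\pi(i))$.

\begin{lemma}\label{L:ladder}
Let $\Lambda_l$ be an upset of a model, and let $\Phi$ be a $k$-tuple, where $3\le l\le k$.
\begin{enumerate}
\item[(a)] If $l=k$ and $\Phi$ sits at level $n$ via $\pi$, then $\partial\Phi$ sits at level $n+1$ via $\pi$.
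\item[(b)] If $\Phi$ is separated and full on $\Lambda_l$, then $l=k$, each component has exactly one witness in $\Lambda_l$, and these witnesses form a level. Hence $\Phi$ sits at this level.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The only point that sees all of level $n$ except $(n,\pi(i))$ is $(n+1,\pi(i))$.

(b) Choose a witness in $\Lambda_l$ for each component. These $k$ points form an antichain. By (L2) they lie in one level, so $l=k$ and they fill that level. If we replace one of them by another witness for the same component, we again obtain a whole level, which shares $k-1$ points with the first. So the witness is unique.
\end{proof}

For $Z\subseteq\N^2$, the frame $\F_Z$ consists of
\begin{itemize}
\item disjoint copies of $\Lambda_3$ and $\Lambda_4$, each an upset, whose points we denote by $x_m^i$ and $y_n^j$ respectively, the subscript being the level;
\item a point $e_{m,n}$ for each $(m,n)\in Z$, whose proper successors are the points of $\Lambda_3$ of levels at most $m$ and the points of $\Lambda_4$ of levels at most~$n$;
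\item a root $o$, which sees all points.
\end{itemize}
Permuting the superscripts of the points $x_m^i$, in the same way on all levels, is an automorphism of $\F_Z$. The same holds for the points $y_n^j$. These automorphisms fix $o$ and every $e_{m,n}$.

\begin{lemma}\label{L:apart}
Under every valuation in $\F_Z$, the tuple $\hat Y$ is not full on $\Lambda_3$. If $\hat Y$ is full on $\Lambda_4$, then $\hat X$ is not full on $\Lambda_4$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{L:ladder}(b). Let $\hat Y$ be full on $\Lambda_4$. By the same lemma, its witnesses form a level $n$ of $\Lambda_4$. Each of them refutes three of $U_1,\dots,U_4$, so every point of $\Lambda_4$ of level at least $n$ refutes at least three of these formulas.

Suppose that $\hat X_2$ and $\hat X_3$ have witnesses $w_2$ and $w_3$ in $\Lambda_4$. These points are distinct and both refute $U_1$. At each of them two of $U_1,\dots,U_4$ are true, so their levels are less than $n$. By (L1), the witness for $\hat Y_1$ sees $w_2$ or $w_3$. This is impossible, because $U_1$ is true at that witness.
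\end{proof}

We say that a valuation in $\F_Z$ is \emph{located at} $(a,b)$ if
\[
\rf{X^m_i}=\down x^i_{a+m}\quad\text{and}\quad\rf{Y^m_j}=\down y^j_{b+m}\qquad\text{for all }m,i,j.
\]

\begin{lemma}\label{L:locate}
Suppose that $\hat X$ sits at level $a$ of $\Lambda_3$ and $\hat Y$ sits at level $b$ of $\Lambda_4$, both via the identity. Then the valuation is located at $(a+6,b+6)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{L:apart} and~\ref{L:partial}(b), $\partial^2\hat X$ is true on $\Lambda_4$ and $\partial^2\hat Y$ is true on $\Lambda_3$. From here on the two tuples are treated in the same way, so we consider $\hat X$. For every $n\ge2$, the tuple $\partial^n\hat X$ is true on $\Lambda_4$ and sits at level $a+n$ of $\Lambda_3$ via the identity. Hence all its components are refuted at $o$, and at each $e_{m,l}$ with $m\ge a+n$. It remains to show that $\partial^n\hat X$ is true at $e=e_{m,l}$ when $n\ge6$ and $m<a+n$.

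If $m<a+2$, then $\partial^2\hat X$ is true at all proper successors of $e$. By Lemma~\ref{L:partial}, $\partial^4\hat X$ is true at $e$, and hence so is $\partial^n\hat X$.

Otherwise $m=a+k$ with $2\le k<n$. The point $e$ refutes all components of $\partial^k\hat X$, so it is not a witness for any component of $\partial^{k+1}\hat X$. The latter tuple is true at all proper successors of $e$. Hence it is true at $e$, and so is $\partial^n\hat X$.
\end{proof}

The next lemma is the central point of the proof. It applies to arbitrary valuations.

\begin{lemma}\label{L:rigid}
If $X^0_1\vee Y^0_1$ is refuted at some point of $\F_Z$, then, up to an automorphism of $\F_Z$, the valuation is located at some pair $(a,b)$.
\end{lemma}
\begin{proof}
Suppose that a tuple $\Phi$ is full on neither ladder. By Lemma~\ref{L:partial}, $\partial^2\Phi$ is true on both ladders, $\partial^4\Phi$ is true at all points except possibly $o$, and $\partial^6\Phi$ is true everywhere. Since $X^0=\partial^6\hat X$ and $Y^0=\partial^6\hat Y$, each of $\hat X$ and $\hat Y$ is therefore full on some ladder.

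By Lemma~\ref{L:apart}, $\hat Y$ is full on $\Lambda_4$, and consequently $\hat X$ is full on $\Lambda_3$. By Lemma~\ref{L:ladder}(b), they sit at some levels of these ladders. An automorphism turns both permutations into the identity, and Lemma~\ref{L:locate} applies.
\end{proof}

Located valuations exist. For $a,b\in\N$, define $V_{a,b}$ by
\[
\rf{p}=\down\{x^1_a,\,x^3_a,\,y^1_b,\,y^3_b\},\qquad
\rf{q}=\down\{x^2_a,\,x^3_a,\,y^2_b,\,y^3_b\}.
\]

\begin{lemma}\label{L:standard}
The valuation $V_{a,b}$ is located at $(a+8,b+8)$.
\end{lemma}
\begin{proof}
We compute inside the two ladders. A point of $\Lambda_3$ of level greater than $a$ refutes both variables and sees $x^1_a$ or $x^2_a$. The same holds in $\Lambda_4$ with $b$, $y^1_b$, $y^2_b$. It follows that for $i\le3$ the witnesses for $R_i$ in the ladders are $x^i_a$ and $y^i_b$. The witnesses for $U_i$ are then $x^i_{a+1}$ and $y^i_{b+1}$.

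A witness for $U_4$ must refute $R_1,R_2,R_3$ and none of $U_1,U_2,U_3$. In $\Lambda_4$ the only such point is $y^4_{b+1}$. In $\Lambda_3$ there is none, since a point refuting $R_1,R_2,R_3$ has level at least $a+2$.

Thus $(U_1,\dots,U_4)$ sits at level $b+1$ of $\Lambda_4$. On $\Lambda_3$ the formula $U_4$ is true and $(U_1,U_2,U_3)$ sits at level $a+1$. In both cases the permutation is the identity. By Lemma~\ref{L:ladder}(a), $\hat X$ sits at level $a+2$ and $\hat Y$ at level $b+2$. Now apply Lemma~\ref{L:locate}.
\end{proof}

\subsection{Key substitutions}

Put $d=\kappa+8$, and define positive substitutions $\sigma$ and $\tau$ by
\begin{align*}
\sigma p&=X^\kappa_1\wedge X^\kappa_3\wedge Y^\kappa_1\wedge Y^\kappa_3,&
\tau p&=X^\kappa_1\wedge X^\kappa_3\wedge Y^{\kappa+1}_1\wedge Y^{\kappa+1}_3,\\
\sigma q&=X^\kappa_2\wedge X^\kappa_3\wedge Y^\kappa_2\wedge Y^\kappa_3,&
\tau q&=X^\kappa_2\wedge X^\kappa_3\wedge Y^{\kappa+1}_2\wedge Y^{\kappa+1}_3.
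\end{align*}
To the cell $(i,j)\in\N^2$ of an array we assign the pair
\[
\ell(i,j)=\bigl(8+d(i+j),\ 8+d(i+j)+j\bigr).
\]

\begin{lemma}\label{L:shift}
If $V$ is located at $\ell(i,j)$, then $V^\sigma$ is located at $\ell(i+1,j)$, $V^\tau$ is located at $\ell(i,j+1)$, and $V^{\sigma\tau}=V^{\tau\sigma}$.
\end{lemma}
\begin{proof}
Let $V$ be located at any pair $(a,b)$. By definition, $V^\sigma=V_{a+\kappa,\,b+\kappa}$ and $V^\tau=V_{a+\kappa,\,b+\kappa+1}$. By Lemma~\ref{L:standard}, these valuations are located at $(a+d,b+d)$ and $(a+d,b+d+1)$. Applying this once more, we find that $(V^\sigma)^\tau$ and $(V^\tau)^\sigma$ both equal $V_{a+d+\kappa,\,b+d+\kappa+1}$.
\end{proof}

For a word $v$ over $S_0$, let $\F_v=\F_{Z_v}$, where
\[
Z_v=\bigl\{\ell(i,j)+(k,0)\ :\ (i,j)\in\N^2,\ k\in\{0,\,1,\,c_v(i,j)+2\}\bigr\}.
\]

\begin{lemma}\label{L:cell}
Let $V$ be a valuation in $\F_v$.
\begin{enumerate}
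\item[(a)] If $V$ is located at $\ell(i,j)$, then $\rf{G}=\{o\}$. Moreover, $\rf{T_s}=\{o\}$ for $s=c_v(i,j)$, and $\rf{T_s}=\varnothing$ for all other $s\in S$.
\item[(b)] If $G$ is refuted at some point, then, up to an automorphism, $V$ is located at some $\ell(i,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be located at $(a,b)$. A witness for $E_k$ sees $x^1_{a+k}$ and $y^1_b$, and it sees neither $x^1_{a+k+1}$ nor $y^1_{b+1}$. The only such point is $e_{a+k,b}$, if it exists. Hence
\begin{equation}\label{E:Ek}
\rf{E_k}=
\begin{cases}
\{e_{a+k,b},\,o\}&\text{if }(a+k,b)\in Z_v,\\
\varnothing&\text{otherwise.}
\end{cases}
\end{equation}

The blocks $\{\ell(i,j)+(k,0):0\le k<d\}$ are pairwise disjoint, because the first coordinate determines $i+j$ and the second then determines $j$. The set $Z_v$ meets each block at the offsets $0$, $1$ and $c_v(i,j)+2$, and the last of these lies between $3$ and $d-6$. So $(a,b)$ and $(a+1,b)$ both belong to $Z_v$ if and only if $(a,b)=\ell(i,j)$ for some cell. In that case $(a+s+2,b)\in Z_v$ if and only if $s=c_v(i,j)$.

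Together with~\eqref{E:Ek}, this proves (a). If $G$ is refuted, then so is $X^0_1\vee Y^0_1$, and (b) follows from Lemma~\ref{L:rigid} and~\eqref{E:Ek}.
\end{proof}

\subsection{Encoding of the Turing machine}

Let $B$ be the conjunction of the following formulas:
\begin{enumerate}
\item[(B1)] $G\leftrightarrow\sigma G$ \ and \ $G\leftrightarrow\tau G$;
\item[(B2)] $\sigma\tau p\leftrightarrow\tau\sigma p$ \ and \ $\sigma\tau q\leftrightarrow\tau\sigma q$;
\item[(B3)] $\tau T_{\#}\to T_{\#}$ \ and \ $\sigma T_{\square}\to T_{\square}$;
\item[(B4)] $\sigma\tau T_{f(r,s,t)}\to T_r\vee\sigma T_s\vee\sigma^2T_t$ \ for all $r,s,t\in S$;
\item[(B5)] $T_\ast$.
\end{enumerate}
The axiom $A$ and the test formula $Q_v$ for a word $v$ are
\[
A=(B\to G)\to G,\qquad Q_v=(C_v\to G)\to G,
\]
where
\[
C_v=\bigvee_{i=0}^{|v|+1}\sigma^iT_{c_v(i,0)} .
\]
Both are positive formulas in $p,q$. We remove the conjunctions at the end of the proof. By Lemma~\ref{L:RG},
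\begin{equation}\label{E:RA}
\Int\vdash R_i\to A\quad\text{and}\quad\Int\vdash R_i\to Q_v\qquad(i=1,2,3).
\end{equation}

\begin{lemma}\label{L:valid}
If $v\notin\Halt$, then $A$ is valid in $\F_v$, and $Q_v$ is refuted at $o$ under $V_{0,0}$.
\end{lemma}
\begin{proof}
Suppose that $A$ has a witness under a valuation $V$. This point refutes $G$, and hence also $B$. By Lemma~\ref{L:cell}, it is $o$, and we may assume that $V$ is located at $\ell(i,j)$. We obtain a contradiction by showing that $B$ is true at $o$.

By Lemma~\ref{L:shift}, the valuations $V^\sigma$, $V^\tau$, $V^{\sigma\tau}$, $V^{\sigma\sigma}$ are located at
\[
\ell(i+1,j),\quad\ell(i,j+1),\quad\ell(i+1,j+1),\quad\ell(i+2,j),
\]
respectively. So $\rf{G}=\rf{\sigma G}=\rf{\tau G}=\{o\}$, which gives (B1). The equality $V^{\sigma\tau}=V^{\tau\sigma}$ gives (B2).

The instances of the formulas $T_s$ in (B3)--(B5) are true at all points other than $o$. Hence these conjuncts can be evaluated at $o$ classically, using Lemma~\ref{L:cell}(a). Then (B3) says that $c_v(i,j)=\#$ implies $c_v(i,j+1)=\#$, and that $c_v(i,j)=\square$ implies $c_v(i+1,j)=\square$. The formulas (B4) express the second equation in~\eqref{E:array}, and (B5) says that $c_v(i,j)\ne\ast$. All these statements hold.

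The valuation $V_{0,0}$ is located at $(8,8)=\ell(0,0)$. By Lemmas~\ref{L:shift} and~\ref{L:cell}(a), it gives $\rf{C_v}=\rf{G}=\{o\}$. So $o$ is a witness for $Q_v$.
\end{proof}

\subsection{Reduction of the halting problem}

\begin{lemma}\label{L:derive}
If $v\in\Halt$, then there are positive substitutions $\xi_1,\dots,\xi_n$ such that $\Int\vdash\xi_1A\wedge\dots\wedge\xi_nA\to Q_v$.
\end{lemma}
\begin{proof}
Let $\Xi$ be the monoid generated by $\sigma$ and $\tau$, and suppose that the conclusion fails. By the deduction theorem, $G$ does not follow by modus ponens from the theorems of $\Int$, the formulas $\xi A$ with $\xi\in\Xi$, and $C_v\to G$. Let $\Th$ be a maximal set that contains all these formulas, is closed under modus ponens, and omits $G$. By maximality,
\[
\varphi\notin\Th\quad\Longleftrightarrow\quad(\varphi\to G)\in\Th .
\]
Hence a disjunction belongs to $\Th$ if and only if one of its disjuncts does. Write $\varphi\equiv\psi$ if $(\varphi\leftrightarrow\psi)\in\Th$. This relation is respected by all connectives.

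We claim that $\xi G\equiv G$ and $\xi B\in\Th$ for all $\xi\in\Xi$. Suppose that $\xi G\equiv G$. Then $\xi A\equiv(\xi B\to G)\to G$, and $\xi A\in\Th$. So $(\xi B\to G)\notin\Th$, which means that $\xi B\in\Th$. Now (B1) gives $\xi\sigma G\equiv G$ and $\xi\tau G\equiv G$. The claim follows by induction, starting from the identity substitution.

By (B2), we have $\xi\sigma\tau\varphi\equiv\xi\tau\sigma\varphi$ for all $\xi\in\Xi$ and all formulas $\varphi$ in $p,q$. Consequently $\xi\varphi\equiv\sigma^i\tau^j\varphi$ whenever $\xi$ is a product of $i$ factors $\sigma$ and $j$ factors $\tau$ in any order.

Say that a symbol $s$ \emph{stands at} $(i,j)$ if $\sigma^i\tau^jT_s\notin\Th$. Since $C_v\notin\Th$, the symbol $c_v(i,0)$ stands at $(i,0)$ for $i\le|v|+1$. The formulas $\sigma^i\tau^jB\in\Th$ give the following rules.
\begin{itemize}
\item If $\square$ stands at $(i,0)$, then it stands at $(i+1,0)$. If $\#$ stands at $(0,j)$, then it stands at $(0,j+1)$.
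\item If $r,s,t$ stand at $(i,j)$, $(i+1,j)$, $(i+2,j)$, then $f(r,s,t)$ stands at $(i+1,j+1)$.
\item The symbol $\ast$ stands nowhere.
\end{itemize}
By the first two rules and induction on rows, $c_v(i,j)$ stands at $(i,j)$ for all $i,j$. As $v\in\Halt$, this contradicts the third rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $v\in\Halt$, then $Q_v\in\Int+A$ by Lemma~\ref{L:derive}.

Let $v\notin\Halt$, and let $\F_v^+$ be $\F_v$ with a new greatest point. This frame validates $\KC$. We check that it validates $A$. If $p\wedge q$ is true at the new point, then $A$ is true everywhere by Lemmas~\ref{L:delete} and~\ref{L:valid}. Otherwise one of $p,q$ is refuted everywhere. Then $R_1$ or $R_2$ is true everywhere, and so is $A$ by~\eqref{E:RA}. If we extend $V_{0,0}$ by making both variables true at the new point, then $Q_v$ is still refuted. Hence $Q_v\notin\KC+A$.

Thus, for every logic $L$ between $\Int+A$ and $\KC+A$,
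\[
Q_v\in L\quad\Longleftrightarrow\quad v\in\Halt .
\]

It remains to remove conjunctions. In $G$ they occur only between premises of implications, so the equivalence of $\varphi\wedge\psi\to\chi$ and $\varphi\to(\psi\to\chi)$ turns $G$ into a formula $G'$ built from $p,q,\to,\vee$. Next, $\vee$ and the right argument of $\to$ distribute over $\wedge$. So every positive formula $\varphi$ can be effectively rewritten in $\Int$ as a conjunction of formulas $\varphi_1,\dots,\varphi_n$ built from $p,q,\to,\vee$. Then $(\varphi\to G)\to G$ is equivalent in $\Int$ to
\[
\bigl(\varphi_1\to(\varphi_2\to\dots\to(\varphi_n\to G')\cdots)\bigr)\to G'.
\]
Taking $\varphi=B$ and $\varphi=C_v$ brings $A$ and $Q_v$ to the required form.
\end{proof}

\section{Undecidable properties}

Every calculus with a one-variable axiom is decidable and has the finite model property. We now show that with two variables neither property can be recognized.

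\begin{theorem}\label{T:properties}
There are a formula $\Delta$ and a computable family of formulas $A_v$, all in the variables $p,q$, with the following properties.
\begin{enumerate}
\item[(a)] If $v\in\Halt$, then $\Int+A_v=\Int+\Delta$. This calculus is decidable and has the finite model property.
\item[(b)] If $v\notin\Halt$, then $\Int+A_v$ has an undecidable two-variable fragment and lacks the finite model property.
\end{enumerate}
Hence no algorithm decides, given a two-variable formula $\varphi$, whether $\Int+\varphi$ is decidable. The same holds for the finite model property and for the equality $\Int+\varphi=\Int+\Delta$.
\end{theorem}

The form of this reduction is Chagrov's~\cite{Ch94,CZ93}. With only two variables, however, a valuation that refutes $\Delta$ must itself give access to a computation. We achieve this by attaching copies of the frames $\F_v$ below every three-element antichain of a large frame.

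\subsection{The axioms}

Put
\begin{gather*}
O=\neg\neg(p\wedge q),\qquad N_1=\neg(p\wedge\neg q),\qquad N_2=\neg(\neg p\wedge q),\\
\Delta=N_1\vee N_2\vee(O\to R_1)\vee(O\to R_2)\vee(O\to R_3).
\end{gather*}
For a positive substitution $\xi$, define a formula $W_\xi$ and a substitution $\bar\xi$ by
\begin{gather*}
W_\xi=(O\to\xi p\wedge\xi q)\to N_1\vee\neg(p\wedge q),\\
\bar\xi p=(O\to\xi p)\wedge\neg\neg p,\qquad\bar\xi q=(O\to\xi q)\wedge\neg\neg q .
\end{gather*}
We write $W$ for $W_\xi$ when $\xi$ is the identity. For a formula $\varphi$, put
\[
\varphi^*=N_1\vee N_2\vee\bigl(N_2\to W\vee(O\to\varphi)\bigr).
\]
Finally, let $\theta p=U_1\wedge U_3$ and $\theta q=U_2\wedge U_3$, and define
\[
A_v=A^*\wedge\bigl(\bar\theta(Q_v^*)\to\Delta\bigr).
\]

\begin{lemma}\label{L:bar}
Let $\xi$ be a positive substitution. Then $\bar\xi(\varphi^*)$ is equivalent in $\Int$ to
\[
N_1\vee N_2\vee\bigl(N_2\to W_\xi\vee(O\to\xi\varphi)\bigr),
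\]
and it implies $(\xi\varphi)^*$ in $\Int$.
\end{lemma}
\begin{proof}
Since $\xi$ is positive, $\Int\vdash p\wedge q\to\xi p\wedge\xi q$. Hence $\bar\xi p$ and $\bar\xi q$ are classically equivalent to $p$ and $q$. By Glivenko's theorem, $\bar\xi$ preserves the negated formulas $O$, $N_1$, $N_2$, $\neg(p\wedge q)$ up to equivalence in $\Int$. Under the hypothesis $O$, the formulas $\bar\xi\psi$ and $\xi\psi$ are equivalent for every $\psi$, because this is so for $\psi=p$ and $\psi=q$. This proves the equivalence. The second claim holds because $\Int\vdash W_\xi\to W$.
\end{proof}

\begin{lemma}\label{L:star}
If $v\in\Halt$, then $Q_v^*\in\Int+A^*$.
\end{lemma}
\begin{proof}
Take $\xi_1,\dots,\xi_n$ from Lemma~\ref{L:derive}. By Lemma~\ref{L:bar}, each $(\xi_iA)^*$ belongs to $\Int+A^*$. The operation $\varphi\mapsto\varphi^*$ is composed of operations of the forms $\chi\vee(\cdot)$ and $\chi\to(\cdot)$. So in $\Int$ it is monotone and commutes with conjunction. Hence $Q_v^*\in\Int+A^*$.
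\end{proof}

\subsection{A Kripke frame for the axioms}

Let $M_0$ consist of a greatest point $t$ and three incomparable points below it. We obtain $M_{n+1}$ from $M_n$ as follows. For every ordered three-element antichain $(u_1,u_2,u_3)$ of $M_n$ and every $v\notin\Halt$, add a new copy $F$ of $\F_v$. Put its points $x^i_0$ and $y^i_0$ below $u_j$ for all $j\in\{1,2,3\}$ with $j\ne i$, and take the transitive closure. Let $K_F$ be the upset generated by $u_1,u_2,u_3$.

Then $F\cup K_F$ is an upset, and the order inside $F$ is unchanged. For $i\le3$, the points $x^i_0$ and $y^i_0$ see exactly two of $u_1,u_2,u_3$. All other points of $F$ see all three. The union $M=\bigcup_nM_n$ has greatest point $t$. It has no infinite ascending chains, since each $M_n$ is an upset and no $\F_v$ has such chains.

The frame $\G$ consists of the upset $M$ and the following points:
\begin{itemize}
\item two further maximal points $z_1$ and $z_2$;
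\item for each copy $F$ and each $\varepsilon\in\{1,2\}$, a point $g_{F,\varepsilon}$ whose proper successors are $z_\varepsilon$ and the points of $K_F$;
\item for each $F$ and $\varepsilon$, a point $h_{F,\varepsilon}$ whose proper successors are $g_{F,\varepsilon}$, $z_\varepsilon$ and the points of $F\cup K_F$;
\item a root $\rho$.
\end{itemize}
The maximal points of $\G$ are $t$, $z_1$, $z_2$. Every other point sees $t$, and only $\rho$ sees both $z_1$ and $z_2$.

\begin{lemma}\label{L:regular}
Suppose that a point $w$ of $\G$ refutes $N_1$, $N_2$ and $O\to R_1$. Then $w=\rho$, and $O$ is true exactly on $M$. Moreover, there is $\varepsilon\in\{1,2\}$ such that the points where $N_2$ is true and $N_1\vee\neg(p\wedge q)$ is refuted are exactly the points $g_{F,\varepsilon}$ and $h_{F,\varepsilon}$, for all copies $F$.
\end{lemma}
\begin{proof}
A formula $\neg\varphi$ is true at a point of $\G$ if and only if $\varphi$ is refuted at all maximal points that it sees. Since $O\to R_1$ is refuted, there is a point where $O$ is true and $p$ is refuted. This point is not maximal, so it sees $t$. Hence $p\wedge q$ is true at $t$.

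Since $w$ refutes $N_1$ and $N_2$, it sees a maximal point where only $p$ is true and a maximal point where only $q$ is true. These must be $z_\varepsilon$ and $z_{3-\varepsilon}$ for some $\varepsilon$. So $w=\rho$, and $O$ is true exactly at the points that see neither $z_1$ nor $z_2$. The points in the last claim are those that see $z_\varepsilon$ and $t$ but not $z_{3-\varepsilon}$.
\end{proof}

\begin{lemma}\label{L:Gvalid}
$A^*$ is valid in $\G$.
\end{lemma}
\begin{proof}
Suppose that a point refutes $A^*$. It refutes $N_1$, $N_2$ and $O\to A$, and by~\eqref{E:RA} it refutes $O\to R_1$. So Lemma~\ref{L:regular} applies. There is a point $h$ where $N_2$ is true and both $W$ and $O\to A$ are refuted. Let $g\ge h$ be a witness for $W$. By Lemma~\ref{L:regular}, both $g$ and $h$ belong to $\{g_{F,\varepsilon},h_{F,\varepsilon}\}$ for one copy $F$.

The formula $O\to p\wedge q$ is true at $g$, and $g$ sees all of $K_F$. So $p\wedge q$ is true on $K_F$. By Lemmas~\ref{L:delete} and~\ref{L:valid}, $A$ is true on $F\cup K_F$. But every point above $h$ where $O$ is true lies in $F\cup K_F$. Hence $O\to A$ is true at $h$, a contradiction.
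\end{proof}

\begin{lemma}\label{L:link}
Let $v\notin\Halt$. Under any valuation $V$ in $\G$, every point that refutes $\Delta$ also refutes $\bar\theta(Q_v^*)$.
\end{lemma}
\begin{proof}
Lemma~\ref{L:regular} applies, so the point is $\rho$, and each $R_i$ has a witness in $M$. Choose a maximal such witness $u_i$. Then only $q$ is true at $u_1$, only $p$ is true at $u_2$, and neither variable is true at $u_3$. By maximality, $p\wedge q$ is true at all proper successors of each $u_i$. So $(u_1,u_2,u_3)$ is an antichain. Let $F$ be a copy of $\F_v$ attached to it.

Every point of $F$ sees at least two of the points $u_i$. So it refutes both variables and at least one of $R_1,R_2$. Therefore $u_i$ is the only witness for $R_i$ in $F\cup K_F$. For $i\le3$, the witnesses for $U_i$ in this upset are then $x^i_0$ and $y^i_0$. It follows that $\theta p\wedge\theta q$ is true on $K_F$ and that $V^\theta$ restricts to $V_{0,0}$ on $F$. By Lemmas~\ref{L:delete} and~\ref{L:valid}, the root of $F$ refutes $\theta Q_v$ under $V$.

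Take $\varepsilon$ from Lemma~\ref{L:regular}. The point $g_{F,\varepsilon}$ is a witness for $W_\theta$. So at $h_{F,\varepsilon}$ the formula $N_2$ is true, while $W_\theta$ and $O\to\theta Q_v$ are refuted. Since $\rho$ also refutes $N_1$ and $N_2$, it refutes $\bar\theta(Q_v^*)$ by Lemma~\ref{L:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:properties}]
(a) By~\eqref{E:RA}, $\Int\vdash\Delta\to A^*$, and hence $\Int\vdash\Delta\to A_v$ for every $v$. If $v\in\Halt$, then $\bar\theta(Q_v^*)\in\Int+A_v$ by Lemma~\ref{L:star}, so $\Delta\in\Int+A_v$. Thus the two calculi coincide.

The five disjuncts $\delta_1,\dots,\delta_5$ of $\Delta$ do not contain $\vee$. With a new variable $r$, the formula $\bigwedge_i(\delta_i\to r)\to r$ follows from $\Delta$, and it yields $\Delta$ when $\Delta$ is substituted for $r$. So $\Int+\Delta$ has a disjunction-free axiom. By Theorem~\ref{T:known}, it has the finite model property and is decidable.

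(b) Let $v\notin\Halt$. By Lemmas~\ref{L:Gvalid} and~\ref{L:link}, $A_v$ is valid in $\G$. The formula $\Delta$ is refutable in $\G$. Indeed, let $u_1,u_2,u_3$ be the three points of $M_0$ below $t$, and take
\[
\rf{p}=\down\{u_1,u_3,z_2\},\qquad\rf{q}=\down\{u_2,u_3,z_1\}.
\]
Then $\rho$ refutes $\Delta$. By Lemma~\ref{L:link}, for every $v'\notin\Halt$ a substitution instance of $Q_{v'}^*$ is refutable in $\G$. Together with Lemma~\ref{L:star}, this gives
\[
Q_{v'}^*\in\Int+A_v\quad\Longleftrightarrow\quad v'\in\Halt .
\]
So the two-variable fragment of $\Int+A_v$ is undecidable. By Theorem~\ref{T:known}(a), the calculus lacks the finite model property.
\end{proof}

\section{Conclusion and further research}

By Theorems~\ref{T:known} and~\ref{T:main}, the least number of variables in an axiom that makes $\Int$ undecidable is exactly two. The same is true over $\KC$, since the axiom of $\KC$ has one variable. Two is also the least number of variables in an undecidable fragment, because the Rieger--Nishimura description of one-variable formulas shows that every logic has a decidable one-variable fragment (see~\cite{CZ}). In algebraic terms, one identity in two variables defines a variety of Heyting algebras whose free algebra on two generators has an unsolvable word problem.

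We leave two questions open. The calculus $\Int+A$ is $\Sigma^0_1$-complete, whereas Hughes~\cite{Hughes} obtained two-variable implicational calculi of prescribed degrees. Is every recursively enumerable Turing degree the degree of a superintuitionistic calculus with a two-variable axiom? Our method controls only the test formulas and gives no upper bound for the whole logic. The second question is whether Theorem~\ref{T:properties} extends to Kripke completeness.

\end{document}
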